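\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\inter}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newenvironment{cond}[1]{\begin{description}\item[(#1)]}{\end{description}}
\newcommand{\refitem}{\par\noindent\hangafter=1\hangindent=1.3em}

\title{Necessary and Sufficient Conditions for Extreme Value\\
Estimation from Discretely Sampled Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous process in a max-domain of attraction is observed at $j_n$ sites, and tail
estimators based on about $k_n$ upper order statistics are interpolated between them. We
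determine exactly when interpolation preserves the limit distribution, which sharpens the
results of Drees, de Haan and Turkman (2018). We then dispense with their assumption that a
limit theorem holds for fully observed paths. If $\log j_n=O(k_n^{1/2})$, the tail quantile
process converges if and only if a Gaussian process determined by the bivariate tails is
asymptotically equicontinuous. This equivalence breaks down for every sampling scheme that
violates the bound on $j_n$. Finally, we prove asymptotic normality of the interpolated
estimator of the exponent measure, for families of test functions that determine this measure.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords and phrases:} exponent measure, generic chaining, interpolation,
max-stable process, tail empirical process.
{\it AMS Classification:} Primary 62G32; Secondary 60F17, 62M30.}}

\section{Introduction}

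Rainfall, temperature and wind speed vary continuously in space, but they are recorded at
finitely many stations. A nonparametric assessment of extreme events between the stations thus
rests on interpolation, and one would like to know how many stations this requires.

Let $X^{(1)},\dots,X^{(n)}$ be independent copies of a process $X=(X_t)_{t\in[0,1]}$ with
continuous paths and continuous marginal cdf's $F_t$. Put $U_t(y):=F_t^\leftarrow(1-1/y)$ and
$h_\gamma(y):=(y^\gamma-1)/\gamma$, with $h_0:=\log$. Throughout, we suppose that for some
continuous scale functions $a_\cdot(n)>0$ the maxima $\max_{i\le n}(X^{(i)}_t-U_t(n))/a_t(n)$
converge weakly in $C[0,1]$ to a max-stable process with marginal cdf's
$\exp(-(1+\gamma_tx)^{-1/\gamma_t})$. Then $t\mapsto\gamma_t$ is continuous, and the
standardized process $\xi_t:=1/(1-F_t(X_t))$ satisfies
\begin{equation}\label{eq:nu}
 \nu_u(E):=uP\{\xi/u\in E\}\;\longrightarrow\;\nu(E)=\int_0^\infty P\{r\Theta\in E\}\,r^{-2}\,dr,
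 \qquad u\to\infty,
\end{equation}
for all $\nu$-continuity sets $E\subset C[0,1]$ bounded away from $0$. Here $\nu$ is the exponent
measure, and $\Theta\not\equiv0$ is a nonnegative continuous process with $E\Theta_t=1$ and
$\theta:=E\|\Theta\|<\infty$, where $\|\cdot\|$ is the supremum norm (de Haan and Ferreira, 2006,
Chapter 9). Given an intermediate sequence $k=k_n\to\infty$, $k/n\to0$, the task is to estimate
$\gamma_t$, $a_t(n/k)$, $U_t(n/k)$ and $\nu$.

For fully observed paths, consistent estimators are due to de Haan and Lin (2003). Einmahl and
Lin (2006) obtained asymptotic normality of the marginal estimators under a bound on the
oscillations of $\xi$. Drees, de Haan and Turkman (2018), henceforth DHT, treated observations at
$j_n$ sites. They assume a limit theorem for the estimators based on full paths, and show that it
survives linear interpolation if the increments of the marginal functions between neighboring
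sites are negligible (their Theorem 2.1). If $n/k_n$ is regularly varying, they derive this
requirement from a stochastic smoothness condition (Theorem 2.4). For the exponent measure they
prove consistency (Theorem 2.6) and leave asymptotic normality open.

In Section 2 we replace the increment condition by a necessary and sufficient one
(Theorem \ref{th:inter}). We weaken the stochastic smoothness condition and remove all regularity
assumptions on $k_n$ (Theorem \ref{th:smooth}). Our main results, Theorems \ref{th:main} and
\ref{th:chi}, characterize asymptotic normality without presupposing any limit theorem. They hold
for $\log j_n=O(k^{1/2})$, and Theorem \ref{th:sharp} shows that this range is exact. They also
apply to processes for which the estimators based on full paths are not asymptotically normal.
Theorem \ref{th:exp} is a functional central limit theorem for the exponent measure. Section 3
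contains the proofs.

Related limit theorems are known in other settings. Einmahl and Segers (2021) proved asymptotic
normality of empirical tail copulas of functional data, also under infill sampling, uniformly
over all tuples of a fixed number of sites. B\"ucher et al.\ (2026) give uniform linearizations
of empirical tail dependence functions in high dimensions. In Theorem \ref{th:exp}, each event
involves all $j_n$ sites, and the limit is a functional of the whole path. Chen and Zhou (2026)
approximate the distribution of the maximum of $p$ standardized Hill estimators, for
$\log p=o(k^{1/5})$ under weak and $\log p=o(k^{1/7})$ under general dependence; they do not need
or obtain a tight limit process. A square root threshold for the logarithmic size of a class is
familiar from the theory of Donsker classes of sets (Gin\'e and Zinn, 1984; Talagrand, 1988),
which inspired our approach. For ordinary empirical processes of time-dependent data, Kuelbs et
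al.\ (2013) showed that a well-behaved Gaussian limit does not guarantee convergence.

\section{Interpolation estimators}

The processes are observed on $T_n=\{t_{n,1}<\dots<t_{n,j_n}\}\subset[0,1]$. We assume that the
largest gap $\delta_n$ in $T_n\cup\{0,1\}$ tends to $0$. Let $[t]$ be a point of $T_n$ nearest to
$t$, and let $\inter z_{n,t}$ be the linear interpolant of $(z_s)_{s\in T_n}$, extended by
constants to the left of $t_{n,1}$ and to the right of $t_{n,j_n}$. We abbreviate
$a_t:=a_t(n/k)$ and $b_t:=U_t(n/k)$. The arrow $\wto$ denotes weak convergence with respect to the
supremum norm.

\subsection{Estimating the marginal functions}

Let $(\lambda_n)$ be positive and bounded. For estimators $\hat\gamma_t,\hat a_t,\hat b_t$,
$t\in T_n$, consider the standardized errors
\[
 e_n(t):=\lambda_n^{-1}\Big(\hat\gamma_t-\gamma_t,\ \frac{\hat a_t}{a_t}-1,\
 \frac{\hat b_t-b_t}{a_t}\Big).
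\]
Define $e_n^*(t)$, $t\in[0,1]$, in the same way from $\inter{\hat\gamma}_{n,t}$,
$\inter{\hat a}_{n,t}$ and $\inter{\hat b}_{n,t}$. We use the following conditions.
\begin{cond}{E$_0(\lambda_n)$}
 $(e_n([t]))_{t\in[0,1]}\wto(\Gamma,A,B)$ for a process with continuous paths.
\end{cond}
\begin{cond}{L$(\lambda_n)$}
 $\displaystyle\sup_{|s-t|\le\delta_n}\Big(|\gamma_s-\gamma_t|
 +\frac{|a_s-a_t|+|b_s-b_t|}{a_t}\Big)=o(\lambda_n)$.
\end{cond}
\begin{cond}{I$(\lambda_n)$}
 $\displaystyle\sup_{t\in[0,1]}\Big(|\inter\gamma_{n,t}-\gamma_t|
 +\frac{|\inter a_{n,t}-a_t|+|\inter b_{n,t}-b_t|}{a_t}\Big)=o(\lambda_n)$.
\end{cond}
Theorem 2.1 of DHT assumes convergence of the errors on all of $[0,1]$, which implies
(E$_0(\lambda_n)$), together with (L$(\lambda_n)$), which implies (I$(\lambda_n)$).

\begin{theorem}\label{th:inter}
Assume (E$_0(\lambda_n)$). If (I$(\lambda_n)$) holds, then $\sup_t|e_n^*(t)-e_n([t])|\to0$ in
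probability, and so $e_n^*\wto(\Gamma,A,B)$.

Conversely, let $\lambda_n\to0$ or $A\equiv0$. Then $e_n^*\wto(\Gamma,A,B)$ implies
(I$(\lambda_n)$). If $(\Gamma,A,B)$ is centered, so does the convergence of $e_n^*$ to any
centered process with continuous paths.
\end{theorem}

The converse covers both consistency and asymptotic normality. As in DHT, the accuracy of the
generalized Pareto approximation is measured by
\begin{cond}{M$(\lambda_n)$}
 $(U_t(yn/k)-b_t)/a_t=h_{\gamma_t}(y)+o(\lambda_n)$, uniformly in $t\in[0,1]$ and locally
 uniformly in $y\in(0,\infty)$.
\end{cond}
Their smoothness condition (S$(\lambda_n)$) asks that, for some
$\tau<\inf_th_{\gamma_t}(\infty)$ and all $\eps>0$,
\[
 \sup_{|s-t|\le\delta_n}P\{|X_s-X_t|>\eps\lambda_na_t,\ X_t>b_t+\tau a_t\}=o(\lambda_nk/n).
\]
It is enough to control the downcrossings of three levels.
\begin{cond}{S$_0(\lambda_n)$}
 There is $y_0>0$ such that, for $y\in\{y_0,2y_0,4y_0\}$ and all $\eps>0$,
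 \[
  \sup_{|s-t|\le\delta_n}P\{X_t>U_t(yn/k),\ X_s\le U_t(yn/k)-\eps\lambda_na_t\}=o(\lambda_nk/n).
 \]
\end{cond}

\begin{theorem}\label{th:smooth}
Let $(k_n)$ be any intermediate sequence and assume (M$(\lambda_n)$). Then
\[
 (\mathrm S(\lambda_n))\ \Longrightarrow\ (\mathrm S_0(\lambda_n))\ \Longrightarrow\
 (\mathrm L(\lambda_n)).
\]
Under (L$(\lambda_n)$) one has, locally uniformly in $y>0$,
\begin{equation}\label{eq:Uapprox}
 \sup_{|s-t|\le\delta_n}\Big|\frac{U_s(yn/k)-b_t}{a_t}-h_{\gamma_t}(y)\Big|=o(\lambda_n),
\end{equation}
and (S$_0(\lambda_n)$) holds for $(U_t(Y))_{t\in[0,1]}$ in place of $X$, with $Y$ standard Pareto.
\end{theorem}

Thus (L$(\lambda_n)$) holds exactly if some coupling of the margins satisfies (S$_0(\lambda_n)$).
The regular variation of $n/k_n$ and the conditions on $k_{n-1}/k_n$ and
$\lambda_{\lfloor cn\rfloor}/\lambda_n$ in Theorem 2.4 of DHT are not needed.

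We now take $\lambda_n=k^{-1/2}$ and ask when (E$_0(\lambda_n)$) holds. Interpolated estimators
are called {\em asymptotically normal} if $e_n^*$ converges weakly to a centered Gaussian process
with continuous paths. Let $Q_t(y):=X_t^{(n-\lfloor k/y\rfloor:n)}$ be the
$(\lfloor k/y\rfloor+1)$th largest observation at $t\in T_n$, and let
\[
 q_n(t,y):=k^{1/2}\Big(\frac{Q_t(y)-b_t}{a_t}-h_{\gamma_t}(y)\Big)
\]
be the tail quantile process. We consider the estimators of Pickands (1975) type
\begin{equation}\label{eq:pick}
 \hat\gamma_t=\log_2\frac{Q_t(4)-Q_t(2)}{Q_t(2)-Q_t(1)},\qquad
 \hat a_t=\frac{Q_t(2)-Q_t(1)}{h_{\hat\gamma_t}(2)},\qquad \hat b_t=Q_t(1),
\end{equation}
and the moment estimators used by Einmahl and Lin (2006) and DHT,
\begin{equation}\label{eq:mom}
 \hat\gamma_t=M_t^{(1)}+\hat\gamma_t^-,\qquad
 \hat a_t=Q_t(1)M_t^{(1)}(1-\hat\gamma_t^-),\qquad \hat b_t=Q_t(1),
\end{equation}
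where $M_t^{(p)}:=k^{-1}\sum_{i=1}^k\log^p(X_t^{(n-i+1:n)}/Q_t(1))$ and
$\hat\gamma_t^-:=1-\frac12(1-(M_t^{(1)})^2/M_t^{(2)})^{-1}$.

Let $W_n$ and $W$ be centered Gaussian processes, indexed by sets, with covariances
$\nu_{n/k}(E\cap E')$ and $\nu(E\cap E')$. Their values at $C_{t,x}:=\{z\mid z_t\ge1/x\}$ are
written $W_n(t,x)$ and $W(t,x)$. The next condition depends only on the bivariate distributions of
$\xi$ at the observed sites.
\begin{cond}{G}
 For all $0<x_0<x_1<\infty$,
 \[
  \lim_{\delta\downarrow0}\limsup_{n\to\infty}E\sup|W_n(s,x)-W_n(t,y)|=0,
 \]
 the supremum being over $s,t\in T_n$ and $x,y\in[x_0,x_1]$ with $|s-t|+|x-y|\le\delta$.
\end{cond}

\begin{theorem}\label{th:main}
Assume (M$(k^{-1/2})$) and
\begin{equation}\label{eq:size}
 \log j_n=O(k^{1/2}).
\end{equation}
\begin{enumerate}
\item[(i)] The processes $q_n([t],y)$ converge weakly on all compact subsets of
 $[0,1]\times(0,\infty)$ to a process with continuous paths if and only if (G) holds. The limit
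 is then $y^{\gamma_t+1}W(t,1/y)$.
\item[(ii)] Under (G), the estimators \eqref{eq:pick} satisfy (E$_0(k^{-1/2})$) with a centered
 Gaussian limit. Their interpolated versions are asymptotically normal if and only if
 (I$(k^{-1/2})$) holds.
\end{enumerate}
\end{theorem}

By Dudley's entropy bound, (G) holds if $uP\{\xi_s\ge u>\xi_t\}\le C|\log|s-t||^{-1-\eps}$ for
some $C,\eps>0$, all large $u$ and all small $|s-t|$. For comparison, condition (16) of Einmahl and
Lin (2006) concerns oscillations over whole intervals, and involves the powers $-3$ and at most
$-2$ of the logarithm.

Under a mild rate condition, (G) becomes a property of the tail dependence coefficients
$\chi(s,t):=\nu(C_{s,1}\cap C_{t,1})=E\min(\Theta_s,\Theta_t)$.
\begin{cond}{C}
 $\chi$ is the covariance function of a centered Gaussian process with continuous paths.
\end{cond}
Put
\[
 r_n(x_1):=\sup_{s,t\in[0,1]}\ \sup_{0<x\le x_1}\big|\nu_{n/k}(C_{s,x}\cap C_{t,x})-x\chi(s,t)\big|.
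\]
For the moment estimators we also need a bias condition of the usual logarithmic type. Here
$\gamma_t^+:=\max(\gamma_t,0)$, $\gamma_t^-:=\min(\gamma_t,0)$ and $c_t:=a_t/b_t$.
\begin{cond}{M$^*$}
 Uniformly in $t$, one has $U_t(n/(2k))>0$ eventually, $c_t=\gamma_t^++o(k^{-1/2})$, and
 \[
  \sup_{y\ge1/2}y^{-1/4}\Big|\frac{\log U_t(yn/k)-\log b_t}{c_t}-h_{\gamma_t^-}(y)\Big|
  =o(k^{-1/2}).
 \]
\end{cond}

\begin{theorem}\label{th:chi}
Assume (M$(k^{-1/2})$), \eqref{eq:size} and $r_n(x_1)\log(j_nk)\to0$ for all $x_1>0$. Then the
interpolated estimators \eqref{eq:pick} are asymptotically normal if and only if (C) and
(I$(k^{-1/2})$) hold. The same is true for the estimators \eqref{eq:mom} if, in addition, (M$^*$)
holds and
\begin{equation}\label{eq:momrate}
 \eps_n:=(r_n(1)\log j_n)^{1/2}+k^{-1/2}\log j_n=o\big((\log k)^{-2}\big).
\end{equation}
\end{theorem}

We do not claim that the rate conditions on $r_n$ or the additional logarithms in
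\eqref{eq:momrate} are optimal. The bound \eqref{eq:size}, however, cannot be relaxed for any
sampling scheme.

\begin{theorem}\label{th:sharp}
Let $(k_n)$ and $(T_n)$ be arbitrary with $\limsup_nk^{-1/2}\log j_n=\infty$. There is a process
$X$ with $\gamma_t=1$ and $U_t(y)=a_t(y)=y$ for $y\ge2$ which satisfies (G), (C) and, for each
$x_1$, $r_n(x_1)=0$ eventually, but for which $q_n(\cdot,1)$ is not asymptotically equicontinuous
on $T_n$.
\end{theorem}

This process satisfies (M$(k^{-1/2})$), (M$^*$) and (I$(k^{-1/2})$) trivially, yet neither family
of interpolated estimators is asymptotically normal. The same is then true of the estimators based
on full paths, so the basic assumption of DHT fails. Nevertheless, Theorem \ref{th:chi} gives
asymptotic normality of \eqref{eq:pick} on every grid that satisfies \eqref{eq:size}.

\begin{example}\label{ex:BM}
Let $X_t=(Y\Theta_t)^{\gamma_t}$ with $\Theta_t=\exp(Z_t-t/2)$. Here $Z$ is a standard Brownian
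motion, $Y$ is an independent standard Pareto variable, and $\gamma$ is positive, nonconstant and
twice continuously differentiable. This is a variant of examples in Einmahl and Lin (2006) and
DHT. Let $T_n=\{0,\delta_n,2\delta_n,\dots,1\}$ with $\log j_n=O(\log n)$, and let
$n^\eps\le k\le n^{1-\eps}$ for some $\eps>0$.

Since $\|\Theta\|$ has moments of all orders,
$P\{Y\Theta_t>x\}=E\min(1,\Theta_t/x)=x^{-1}(1+O(x^{-p}))$ uniformly in $t$, for every $p$. The
same computation applies to joint exceedances. Hence $U_t(y)=y^{\gamma_t}(1+O(y^{-p}))$ and
$r_n(x_1)=O(n^{-p})$ for every $p$. With $a_t(y)=\gamma_ty^{\gamma_t}$, all assumptions of
Theorem \ref{th:chi} hold, and (C) follows from $1-\chi(s,t)=O(|s-t|^{1/2})$.

Put $\Lambda:=\log(n/k)$. The second derivatives of $e^{\Lambda\gamma_t}$ and
$\gamma_te^{\Lambda\gamma_t}$ are $O(\Lambda^2e^{\Lambda\gamma_t})$. So the supremum in
(I$(k^{-1/2})$) is $O(\delta_n^2\Lambda^2)+o(k^{-1/2})$ if $\delta_n\Lambda\to0$. On an interval
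where $|\gamma'|$ is bounded away from $0$, we have
$(e^{\Lambda\gamma_t})''\ge c\Lambda^2e^{\Lambda\gamma_t}$ for large $n$. There the relative
interpolation error at the midpoint of a cell is at least $c'\delta_n^2\Lambda^2$. Therefore both
families of interpolated estimators are asymptotically normal if and only if
\[
 \delta_n=o\big(k^{-1/4}/\log n\big).
\]
The condition (L$(k^{-1/2})$) of DHT requires $\delta_n=o(k^{-1/2}/\log n)$.
\end{example}

\subsection{Estimating the exponent measure}

For a bounded function $f\ge0$ on $[0,1]$ let
\[
 E_f:=\{z\mid\|fz\|>1\},\qquad \ell(f):=\nu(E_f)=E\|f\Theta\|,\qquad \ell_n(f):=\ell(f1_{T_n}).
\]
Thus $E_f$ is the event that the threshold curve $1/f$ is exceeded somewhere, and $\ell(1)$ is the
extremal coefficient of the whole interval. By approximation, the values of $\ell$ at smooth
positive functions determine its values at finitely supported functions, and hence $\nu$.

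The variables $z_t^{(i)}:=k\xi_t^{(i)}/n$, $t\in T_n$, are estimated either by ranks or, as in
DHT, by fitted generalized Pareto tails:
\begin{equation}\label{eq:zhat}
 \hat z_t^{(i)}:=\frac{k}{\#\{l\mid X_t^{(l)}\ge X_t^{(i)}\}}\qquad\text{or}\qquad
 \hat z_t^{(i)}:=\Big(1+\hat\gamma_t\frac{X_t^{(i)}-\hat b_t}{\hat a_t}\Big)_+^{1/\hat\gamma_t}.
\end{equation}
The interpolation estimator $\hat\nu_n^*$ of DHT puts mass $1/k$ on each path
$\inter{\hat z^{(i)}}_n$. For $f>0$, the mass it gives to the paths which exceed the interpolated
threshold $\inter{1/f}_n$ is
\[
 \hat\ell_n(f):=\frac1k\sum_{i=1}^n1\Big\{\max_{t\in T_n}f(t)\hat z_t^{(i)}>1\Big\}.
\]
We impose the standard bias condition of the multivariate theory (Huang, 1992; Einmahl et al.,
2012), uniformly over the finite-dimensional margins.
\begin{cond}{R}
 For all $x_1>0$, $\beta_n(x_1):=\sup_f|\nu_{n/k}(E_f)-\nu(E_f)|=o(k^{-1/2})$, where $f$ ranges
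 over the finitely supported functions with values in $[0,x_1]$.
\end{cond}
Let $\cF\subset C[0,1]$ be a compact set of strictly positive functions whose covering numbers in
the supremum norm satisfy
\begin{equation}\label{eq:entropy}
 \int_0^1\big(\log N(\eps^2,\cF)\big)^{1/2}\,d\eps<\infty.
\end{equation}
This holds if $\cF$ is bounded in a H\"older space of order greater than $1$.

Call $f$ {\em regular} if $f\Theta$ almost surely has a unique maximizer $\tau_f$. For such $f$
define
\[
 \mathbb G(f):=W(E_f)+E_\Theta\big[H(\tau_f,f(\tau_f))\,\Theta_{\tau_f}\big],
\]
where the expectation is taken with respect to $\Theta$ only. For the two choices in
\eqref{eq:zhat} we put, respectively,
\[
 H(t,x):=-W(t,x),\qquad
 H(t,x):=-x^{1+\gamma_t}\big(B_t+A_th_{\gamma_t}(1/x)+\Gamma_t\,\partial_\gamma h_{\gamma_t}(1/x)\big).
\]

\begin{theorem}\label{th:exp}
Assume \eqref{eq:size}, (C), (R) and \eqref{eq:entropy}. If fitted tails are used in
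\eqref{eq:zhat}, let them be based on \eqref{eq:pick} or \eqref{eq:mom}, under the corresponding
assumptions of Theorem \ref{th:chi}.
\begin{enumerate}
\item[(i)] If all $f\in\cF$ are regular, then $k^{1/2}(\hat\ell_n-\ell_n)\wto\mathbb G$ on $\cF$,
 and $\mathbb G$ is a centered Gaussian process with continuous paths. Moreover,
 $k^{1/2}(\hat\ell_n-\ell)\wto\mathbb G$ if and only if
 \begin{equation}\label{eq:gridbias}
  \sup_{f\in\cF}\big(\ell(f)-\ell_n(f)\big)=o(k^{-1/2}).
 \end{equation}
\item[(ii)] For every $\nu$ and every $f\in\cF$, the function $f_u(t):=f(t)e^{ut}$ is regular for
 almost all $u$. For any $c>0$, the assertions of (i) hold without any regularity assumption if
 $\hat\ell_n(f)$, $\ell_n(f)$, $\ell(f)$ and $\mathbb G(f)$ are replaced by their averages over
 $f_u$, $u\in[0,c]$.
\end{enumerate}
\end{theorem}

Part (ii) concerns the test functions $c^{-1}\int_0^c1_{E_{f_u}}\,du$, which determine $\nu$ as
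$f$ and $c$ vary. For them the limit is Gaussian without any counterpart of the differentiability
assumption of the multivariate theory. Condition (I$(k^{-1/2})$) is not needed, and the rank
version needs no further marginal assumption at all.

If $\sup_{f\in\cF}\|\inter{1/f}_n-1/f\|=o(k^{-1/2})$, then $\hat\nu_n^*(E_f)$ lies between two
values $\hat\ell_n((1\pm o(k^{-1/2}))f)$. Applying the theorem to
$\{rf\mid f\in\cF,\ 1/2\le r\le2\}$ shows that $\hat\ell_n(f)$ may then be replaced by
$\hat\nu_n^*(E_f)$.

\begin{example}
In Example \ref{ex:BM}, the moment argument also gives (R). Let $\cF$ be as above and bounded in a
H\"older space of order greater than $1$. By the Cameron--Martin theorem, the law of
$\log(f\Theta/f(0))$ has a positive density $R_f$ with respect to that of $Z$, and every moment of
$R_f$ is bounded over $\cF$. Hence all $f\in\cF$ are regular, and
\[
 \ell(f)-\ell_n(f)=f(0)\,E\big[R_f\big(e^{\max_{[0,1]}Z}-e^{\max_{T_n}Z}\big)\big].
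\]
Asmussen et al.\ (1995) showed that $\delta_n^{-1/2}(\max_{[0,1]}Z-\max_{T_n}Z)$ is bounded in
$L^2$ and has a strictly positive weak limit. The first fact, with H\"older's inequality, bounds
the left-hand side of \eqref{eq:gridbias} by $C\delta_n^{1/2}$. The second gives a lower bound of
the same order. Thus $k^{1/2}(\hat\ell_n-\ell)\wto\mathbb G$ if and only if $k\delta_n\to0$. In
this model the dependence structure needs far more sites than the margins.
\end{example}

\section{Proofs}

The letter $C$ denotes constants which may change from line to line.

\begin{proof}[Proof of Theorem \ref{th:inter}]
Write $\inter z_{n,t}=\sum_{s\in T_n}\omega_s(t)z_s$. The weights are nonnegative, sum to $1$ and
vanish for $|s-t|>\delta_n$. The weights $\omega_s(t)a_s/\inter a_{n,t}$ have the same properties.
Let $\Gamma'_t$ be the average of the first coordinate of $e_n$ with the former weights, and let
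$A'_t,B'_t$ be the averages of the other two coordinates with the latter. By asymptotic
equicontinuity, $(\Gamma'_t,A'_t,B'_t)=e_n([t])+o_P(1)$ uniformly in $t$. With the deterministic
functions
\[
 (d_1,d_2,d_3)(t):=\lambda_n^{-1}\Big(\inter\gamma_{n,t}-\gamma_t,\
 \frac{\inter a_{n,t}}{a_t}-1,\ \frac{\inter b_{n,t}-b_t}{a_t}\Big)
\]
we have the identity
\[
 e_n^*=\big(\Gamma'+d_1,\ \ A'+(1+\lambda_nA')d_2,\ \ (1+\lambda_nd_2)B'+d_3\big).
\]
Condition (I$(\lambda_n)$) says that $d_1,d_2,d_3\to0$ uniformly, so the first assertion follows.

For the converse, note that $\lambda_nA'\to0$ uniformly in probability. Let $t_n\to t$ along a
subsequence. Since $e_n^*(t_n)$ is tight, $d_2(t_n)$ is bounded. If $d$ is a limit point, then
$A_t+d$ has the law of $A_t$, or is centered together with $A_t$. In both cases $d=0$. By
compactness, $d_2\to0$ uniformly. The same argument now applies to $d_1$ and $d_3$.
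\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Assume (S$(\lambda_n)$). Since $h_\gamma(y)$ increases in $\gamma$ and $y$, there is $y_0$ with
$\inf_th_{\gamma_t}(y_0)>\tau$. By (M$(\lambda_n)$), eventually $U_t(y_0n/k)>b_t+\tau a_t$ for all
$t$. The events in (S$_0(\lambda_n)$) are then contained in the event in (S$(\lambda_n)$).

Now assume (S$_0(\lambda_n)$), and let $y\in\{y_0,2y_0,4y_0\}$ and $\eps>0$. All estimates below
are uniform in $|s-t|\le\delta_n$. For large $n$,
\[
 \frac nkP\{X_s>U_t(yn/k)-\eps\lambda_na_t\}\ge\frac1y-o(\lambda_n)>\frac1{y(1+\eps\lambda_n)},
\]
and hence $U_s(y(1+\eps\lambda_n)n/k)\ge U_t(yn/k)-\eps\lambda_na_t$. By (M$(\lambda_n)$),
\[
 b_s+a_sh_{\gamma_s}(y)\ge b_t+a_th_{\gamma_t}(y)-C\eps\lambda_n(a_s+a_t).
\]
As $s$ and $t$ may be interchanged and $\eps$ is arbitrary,
\begin{equation}\label{eq:three}
 b_s+a_sh_{\gamma_s}(y)-b_t-a_th_{\gamma_t}(y)=o(\lambda_n)\max(a_s,a_t).
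\end{equation}
Label the points so that $a_s\le a_t$. Subtract \eqref{eq:three} at $y$ from \eqref{eq:three} at
$2y$, and use $h_\gamma(2y)-h_\gamma(y)=y^\gamma h_\gamma(2)$. This gives
\[
 \frac{a_sy^{\gamma_s}h_{\gamma_s}(2)}{a_ty^{\gamma_t}h_{\gamma_t}(2)}=1+o(\lambda_n),
 \qquad y\in\{y_0,2y_0\}.
\]
The quotient of these two relations is $2^{\gamma_s-\gamma_t}=1+o(\lambda_n)$. We obtain in turn
$\gamma_s-\gamma_t=o(\lambda_n)$, $a_s/a_t=1+o(\lambda_n)$ and, from \eqref{eq:three},
$b_s-b_t=o(\lambda_n)a_t$. This proves (L$(\lambda_n)$).

Relation \eqref{eq:Uapprox} follows by inserting (L$(\lambda_n)$) into (M$(\lambda_n)$) at $s$.
Finally, $U_t(Y)>U_t(yn/k)$ implies $U_s(Y)\ge U_s(yn/k)=U_t(yn/k)+o(\lambda_n)a_t$. So for this
coupling the events in (S$_0(\lambda_n)$) are eventually empty.
\end{proof}

For a measurable function $\phi$ of the path let
\[
 w_n(\phi):=k^{-1/2}\sum_{i=1}^n\big(\phi(z^{(i)})-E\phi(z^{(i)})\big),
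\]
and extend $W_n$ to functions by $EW_n(\phi)W_n(\phi')=\int\phi\phi'\,d\nu_{n/k}$. Sets are
identified with their indicators, and $w_n(t,x):=w_n(C_{t,x})$. The following lemma compares $w_n$
and $W_n$ in both directions. The point of \eqref{eq:up2} and \eqref{eq:low} is that they are
useful when $\kappa$ is merely bounded.

\begin{lemma}\label{le:comp}
Let $\cH$ be a finite nonempty set of functions bounded by $1$ in absolute value. Put
\[
 L:=\log(2|\cH|+1),\quad \kappa:=Lk^{-1/2},\quad M_w:=E\max_\cH|w_n|,\quad M_W:=E\max_\cH|W_n|,
\]
and $\bar M_w:=M_w+(k/n)^{1/2}\max_{\phi\in\cH}|\int\phi\,d\nu_{n/k}|$. With a universal constant
$C$, and for all $K\ge1$,
\begin{align}
 M_w&\le C(M_W+\kappa),\label{eq:up1}\\
 M_w&\le C\big(M_W+k^{-1/2}+(1+\kappa)/K+K^2e^{2K\kappa}M_W^2\big),\label{eq:up2}\\
 M_W&\le C\big(\bar M_w+(\kappa\bar M_w)^{1/2}\big).\label{eq:low}
\end{align}
\end{lemma}

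\begin{proof}
Replace $\cH$ by $\cH\cup(-\cH)\cup\{0\}$, so that $\log|\cH|\le L$. Let $\|\cdot\|_2$ be the norm
of $L^2(\nu_{n/k})$, and note that $\|\phi\|_2\le CM_W$ on $\cH$. By the majorizing measure theorem
(Talagrand, 2014, Theorem 2.4.1), there are sets $\cH_m\subset\cH$ with $\cH_0=\{0\}$ and
$|\cH_m|\le2^{2^m}$, and maps $\pi_m:\cH\to\cH_m$, such that
\begin{equation}\label{eq:mm}
 \sum_{m\ge0}2^{m/2}\|\phi-\pi_m\phi\|_2\le CM_W,\qquad\phi\in\cH.
\end{equation}
For $|\psi|\le2$, Bernstein's inequality gives
$P\{|w_n(\psi)|>(2y)^{1/2}\|\psi\|_2+2yk^{-1/2}\}\le2e^{-y}$. Apply it with $y=v2^m$, $v\ge2$, to
the at most $4^{2^m}$ functions $\pi_m\phi-\pi_{m-1}\phi$. The exceptional probabilities sum over
$m$ to at most $Ce^{-v}$. Summing along the chain and integrating over $v$, we find for every $m$
\begin{equation}\label{eq:chain}
 E\max_{\phi\in\cH}|w_n(\pi_m\phi)|\le C(M_W+2^mk^{-1/2}).
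\end{equation}
For the smallest $m$ with $2^{2^m}\ge|\cH|$ we may take $\pi_m\phi=\phi$. This proves
\eqref{eq:up1}.

For \eqref{eq:up2}, stop at the smallest $m\ge0$ with $2^m\ge L/K$. Then
$2^mk^{-1/2}\le2\kappa/K+k^{-1/2}$. By \eqref{eq:mm}, the remainders $\psi=\phi-\pi_m\phi$ satisfy
$\|\psi\|_2^2\le\sigma^2:=CM_W^2K/L$. From $e^x-1-x\le x^2e^{|x|}/2$ we get, for $\lambda>0$,
\[
 E\exp(\pm\lambda w_n(\psi))\le\exp\big(\lambda^2\sigma^2e^{2\lambda/\sqrt k}/2\big).
\]
By Jensen's inequality, the expected maximum of $|w_n(\psi)|$ over all remainders is at most
$(L+\log2)/\lambda+\lambda\sigma^2e^{2\lambda/\sqrt k}/2$. Choose $\lambda=KL$ and add
\eqref{eq:chain}.

For \eqref{eq:low}, condition on the data. Let $\hat R$ and $\hat G$ be the conditional
expectations of $\max_\phi k^{-1/2}\sum_i\epsilon_i\phi(z^{(i)})$ for independent Rademacher and
standard normal multipliers $\epsilon_i$, respectively. Symmetrization gives
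$E\hat R\le2\bar M_w$. By Talagrand (2014, Theorem 5.4.1), the Gaussian and Rademacher averages
$g(T)$ and $b(T)$ of a finite set $T\subset[-c,c]^n$ satisfy
\[
 g(T)\le C\big(b(T)+(c\,b(T)\log|T|)^{1/2}\big).
\]
(In the notation used there, $g(T)\le C\gamma_2(T)$ and $\gamma_1(T,d_\infty)\le Cc\log|T|$.)
Hence $\hat G\le C(\hat R+(\kappa\hat R)^{1/2})$.

Next let $\Delta:=\max_{\phi,\phi'\in\cH}|w_n((\phi-\phi')^2)|$. As $x^2$ is Lipschitz on
$[-2,2]$, symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12)
give $E\Delta\le CE\hat R$. Moreover,
\[
 \|\phi-\phi'\|_2^2\le\frac1k\sum_{i=1}^n(\phi-\phi')^2(z^{(i)})+k^{-1/2}\Delta.
\]
So the increments of $W_n$ are dominated by those of the Gaussian multiplier process plus
independent $N(0,k^{-1/2}\Delta)$ variables, one for each $\phi$. The Sudakov--Fernique inequality
yields $M_W\le\hat G+(2\kappa\Delta)^{1/2}$. Taking expectations proves \eqref{eq:low}.
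\end{proof}

\begin{lemma}\label{le:tep}
Assume \eqref{eq:size}.
\begin{enumerate}
\item[(i)] Condition (G) holds if and only if $w_n([t],x)$ converges weakly on all compact subsets
 of $[0,1]\times(0,\infty)$ to a process with continuous paths. The limit is a version of $W$.
\item[(ii)] If (C) holds and $r_n(x_1)\log(j_nk)\to0$ for all $x_1$, then (G) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity, $\nu\{z\mid z_t=1/x\}=0$. Hence \eqref{eq:nu} and the extended continuous
mapping theorem give $\nu_{n/k}(C_{[s],x}\cap C_{[t],y})\to\nu(C_{s,x}\cap C_{t,y})$. By
Lindeberg's theorem, the finite-dimensional distributions of $w_n([t],x)$ always converge to those
of $W$. It remains to show that (G) is equivalent to asymptotic equicontinuity of $w_n$.

In both properties we may restrict $x$ and $y$ to multiples of $1/k$. For $w_n$, this is because
$w_n(t,x)+k^{1/2}x$ increases in $x$. For $W_n$, each $W_n(t,\cdot)$ is a Brownian motion, so the
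expected maximal discretization error is $O((\log(j_nk)/k)^{1/2})=o(1)$.

Apply Lemma \ref{le:comp} to the functions $1_{C_{s,x}}-1_{C_{t,y}}$, with $s,t,x,y$ as in (G) and
$x,y$ multiples of $1/k$. By \eqref{eq:size}, $\kappa$ is bounded uniformly in $n$ and $\delta$,
and $\bar M_w=M_w+o(1)$. Use \eqref{eq:low} in one direction. In the other, use \eqref{eq:up2} and
let $n\to\infty$, $\delta\to0$ and $K\to\infty$ in this order. We obtain
\[
 \lim_{\delta\downarrow0}\limsup_nM_W=0\iff\lim_{\delta\downarrow0}\limsup_nM_w=0.
\]
The summands of $w_n$ are centered and bounded by $2k^{-1/2}$. By the Hoffmann-J{\o}rgensen
inequality (van der Vaart and Wellner, 1996, Proposition A.1.5), $M_w$ is therefore at most a
constant times the sum of $k^{-1/2}$ and a fixed quantile of $\max_\cH|w_n|$. So the statement on
the right is equivalent to asymptotic equicontinuity in probability.

(ii) We adapt the comparison argument of Marcus and Shepp (1972). Let
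$G(t,x):=x_1^{1/2}G'_t+G''_x$ on $[0,1]\times[x_0,x_1]$, where $G'$ is the process from (C) and
$G''$ is an independent Brownian motion. Let $\rho$ be the $L^2$ distance of $G$, let $N(\eps)$ be
the corresponding covering numbers, and write $r_n=r_n(x_1)$. Then
\[
 E(W_n(s,x)-W_n(t,y))^2\le2x_1(1-\chi(s,t))+2r_n+|x-y|=\rho((s,x),(t,y))^2+2r_n.
\]
Since $G$ has continuous paths, $\rho$ is continuous,
$m(\eps):=E\sup_{\rho(p,p')\le\eps}|G(p)-G(p')|\to0$, and $\eps^2\log N(\eps)\to0$ as $\eps\to0$
(Ledoux and Talagrand, 1991, Corollary 3.19).

Cover the index set by $N(\eps)$ balls of radius $\eps$ and double the radii. Any two points at
distance at most $\eps$ then lie in a common ball. Compare $W_n$ on the $O(j_nk)$ lattice points
with $G$ plus independent $N(0,r_n)$ variables. By the Sudakov--Fernique inequality, the expected
oscillation of $W_n$ over the lattice points of one ball is at most
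$m(4\eps)+C(r_n\log(j_nk))^{1/2}$. By Gaussian concentration, taking the maximum over all balls
adds at most $C(\eps+r_n^{1/2})(\log N(\eps))^{1/2}$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the inversion argument of Vervaat (1972), uniformly in $t\in T_n$. Let
\[
 S_n(t,x):=k^{-1}\#\{i\mid1/z_t^{(i)}\le x\}=x+k^{-1/2}w_n(t,x).
\]
Let $P_n(t,x)$ be the $(\lfloor kx\rfloor+1)$th smallest of the values $1/z_t^{(i)}$, and put
$p_n(t,x):=k^{1/2}(P_n(t,x)-x)$. Almost surely there are no ties,
$Q_t(y)=U_t(n/(kP_n(t,1/y)))$, and
\begin{gather*}
 p_n(t,x)=-w_n(t,P_n(t,x))+O(k^{-1/2}),\\
 -p_n(t,S_n(t,x))\le w_n(t,x)\le-p_n(t,S_n(t,x)-1/k)+k^{-1/2}\quad\text{if }S_n(t,x)>0.
\end{gather*}
Suppose that one of $w_n$, $p_n$, $q_n$ converges on compact sets to a continuous process. By
monotonicity in the second argument, and by (M$(k^{-1/2})$) in the case of $q_n$, both $P_n(t,x)$
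and $S_n(t,x)$ then tend to $x$ in probability, uniformly in $t$ and locally uniformly in $x$.
Condition (M$(k^{-1/2})$) and the mean value theorem give
\[
 q_n(t,y)=-\big(y^{\gamma_t+1}+o_P(1)\big)p_n(t,1/y)+o_P(1).
\]
Together with the preceding display, this shows that all three processes are asymptotically
equicontinuous and that, uniformly in $t$ and locally uniformly in $y$,
\begin{equation}\label{eq:bahadur}
 q_n(t,y)=y^{\gamma_t+1}w_n(t,1/y)+o_P(1).
\end{equation}
Now (i) follows from Lemma \ref{le:tep}(i).

For the estimators \eqref{eq:pick}, the vector $(\hat\gamma_t,\hat a_t/a_t,(\hat b_t-b_t)/a_t)$ is
a fixed smooth function of $((Q_t(y)-b_t)/a_t)_{y=1,2,4}$. This function maps
$(h_\gamma(y))_{y=1,2,4}$ to $(\gamma,1,0)$. As $\gamma_t$ ranges over a compact set, a uniform
Taylor expansion gives (E$_0(k^{-1/2})$), with a limit that is linear in $W$.
Theorem \ref{th:inter} completes the proof.
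\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chi}]
We first show that (C) is necessary. For both families, the third coordinate of $e_n^*$ equals
$q_n(\cdot,1)$ on $T_n$. For a single $t$, $w_n([t],\cdot)$ is a univariate uniform tail empirical
process and converges to a Brownian motion. So \eqref{eq:bahadur} holds at $[t]$ without (G).
Hence $(q_n([s],1),q_n([t],1))$ converges to a normal vector with covariance $\chi(s,t)$. A
continuous Gaussian limit of $e_n^*$ thus has a third coordinate with covariance function $\chi$.

Now assume (C). Then (G) holds by Lemma \ref{le:tep}(ii), and Theorem \ref{th:main} settles the
case of \eqref{eq:pick}. By Theorem \ref{th:inter}, it remains to prove (E$_0(k^{-1/2})$) with a
centered Gaussian limit for \eqref{eq:mom}.

For $t\in T_n$ write $v:=P_n(t,1)$ and $\eta(x):=h_{\gamma_t^-}(1/x)$. With probability tending to
$1$, $v\in[1/2,2]$ for all $t$. For $0<x\le v\le2$ we have
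$0\le\eta(x)-\eta(v)\le C(1+|\log x|)$ and $|\eta'(x)|\le C/x$. By (M$^*$), for $p=1,2$,
\[
 m_p:=\frac{M_t^{(p)}}{c_t^p}=\frac1k\sum_{i=1}^n\big(\eta(1/z_t^{(i)})-\eta(v)\big)_+^p
 +o(k^{-1/2})\,\frac1k\sum_{i=1}^n\|z^{(i)}\|^{1/2}1\{\|z^{(i)}\|\ge1/2\}.
\]
The last average has bounded expectation, because $P\{\|\xi\|\ge u\}\le C/u$ by \eqref{eq:nu}. By
Fubini's theorem, the first term on the right equals
\begin{equation}\label{eq:momexp}
 v^{1-p\gamma_t^-}\alpha_p+k^{-1/2}\int_0^vw_n(t,x)\,p(\eta(x)-\eta(v))^{p-1}|\eta'(x)|\,dx,
\end{equation}
where $\alpha_1=1/(1-\gamma_t^-)$ and $\alpha_2=2/((1-\gamma_t^-)(1-2\gamma_t^-))$.

We must control the integral near $0$. For $x\le1$, the Sudakov--Fernique inequality and (C) give
$E\max_{t\in T_n}|W_n(t,x)|\le C(x^{1/2}+(r_n(1)\log j_n)^{1/2})$. Use \eqref{eq:up1}, and also the
bound $|w_n(t,x)|\le k^{1/2}x+k^{-1/2}\#\{i\mid\|z^{(i)}\|\ge1/x\}$. This yields
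\[
 E\max_{t\in T_n}|w_n(t,x)|\le C\min\big(x^{1/2}+\eps_n,\ k^{1/2}x\big).
\]
Splitting the range at $x=1/k$, we get for $\delta<1$
\[
 E\int_0^\delta\max_{t\in T_n}|w_n(t,x)|\frac{1+|\log x|}x\,dx
 \le C\big(\delta^{1/2}(1+|\log\delta|)+\eps_n\log^2k+k^{-1/2}\log k\big).
\]
By \eqref{eq:momrate}, this vanishes as $n\to\infty$ and then $\delta\to0$. The same holds for $W$,
since $E\sup_t|W(t,x)|=Cx^{1/2}$ by homogeneity. So Lemma \ref{le:tep} and \eqref{eq:momexp} show
that $k^{1/2}(m_p-\alpha_p)$, $p=1,2$, evaluated at $[t]$, converge jointly with $w_n$ to the
continuous centered Gaussian processes
\[
 \int_0^1W(t,x)\,p\,\eta(x)^{p-1}|\eta'(x)|\,dx-(1-p\gamma_t^-)\alpha_pW(t,1).
\]
Finally, with $m_0:=(Q_t(1)-b_t)/a_t$,
\[
 \hat\gamma_t^-=1-\tfrac12(1-m_1^2/m_2)^{-1},\qquad \hat\gamma_t=c_tm_1+\hat\gamma_t^-,\qquad
 \hat a_t/a_t=(1+c_tm_0)m_1(1-\hat\gamma_t^-).
\]
These are smooth functions of $(c_t,m_0,m_1,m_2)$ with values $\gamma_t^-$, $\gamma_t$ and $1$ at
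$(\gamma_t^+,0,\alpha_1,\alpha_2)$. Since $c_t=\gamma_t^++o(k^{-1/2})$, a uniform Taylor expansion
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose $n_1<n_2<\cdots$ such that $p_m:=k_{n_m}^{-1/2}\le2^{-m}$ and $\log j_{n_m}\ge6m/p_m$. Put
$N_m:=\lceil e^{4m/p_m}\rceil$. Then $j_{n_m}\ge mN_m$, so some interval of length $1/m$ contains
$N_m$ points $s_{m,l}$ of $T_{n_m}$. Let $\varphi_{m,l}:[0,1]\to[0,1]$ be continuous with
$\varphi_{m,l}(s_{m,l})=1$, and with disjoint supports for fixed $m$.

Take independent variables $Y$, $J$ and $\sigma_{m,l}$ as follows. The variable $Y$ is standard
Pareto. The variable $J$ equals $m\ge1$ with probability $p_m$ and is $0$ otherwise. Each
$\sigma_{m,l}$ equals $1$ and $-1$ with probability $e^{-m}$ each and is $0$ otherwise. Define
\[
 \Theta:=1+\frac12\sum_l\sigma_{J,l}\varphi_{J,l}\quad(\Theta:=1\text{ if }J=0),\qquad X:=Y\Theta.
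\]
The process $\Theta$ is continuous, $1/2\le\Theta\le3/2$, and $E(\Theta_t\mid J)=1$. Thus
$P(X_t>x\mid J)=1/x$ for $x\ge3/2$. The process $X$ satisfies our standing assumption with this
$\Theta$ in \eqref{eq:nu} (Einmahl and Lin, 2006, Section 2). For large $n$, the measures
$\nu_{n/k}$ and $\nu$ agree on the sets $C_{s,x}\cap C_{t,y}$ with $x,y\le x_1$. So $r_n(x_1)=0$,
and $W_n$ has the law of $W$ on $[0,1]\times(0,x_1]$.

With independent Brownian motions $Z_{m,l}$, let
\[
 G_t:=\sum_m(p_me^{-m})^{1/2}\sum_lZ_{m,l}(\varphi_{m,l}(t)).
\]
The expected supremum norm of the $m$th term is at most
$C(p_me^{-m}\log N_m)^{1/2}\le C(me^{-m})^{1/2}$. Hence $G$ has continuous paths. Moreover,
\[
 E(W(s,x)-W(t,y))^2\le x_1E|\Theta_s-\Theta_t|+|x-y|\le x_1E(G_s-G_t)^2+|x-y|.
\]
By the comparison argument in the proof of Lemma \ref{le:tep}(ii), with $r_n=0$, $W$ has a
continuous version. This gives (C) and (G).

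Now let $n=n_m$ and $m\to\infty$. The set $I:=\{i\le n\mid J^{(i)}=m,\ Y^{(i)}>n/(2k)\}$ has
expected size $2k^{1/2}$, so $|I|\le3k^{1/2}$ with probability tending to $1$. Given such a set
$I$, the $N_m\ge e^{4m\sqrt k}$ events $\{\sigma^{(i)}_{m,l}=1\text{ for all }i\in I\}$ are
independent, and each has probability at least $e^{-3m\sqrt k}$. With probability tending to $1$,
one of them occurs. Let $l^*$ be the first such index, and let $s^*:=s_{m,l^*}$.

Fix $x\in\mathbb R$ and put $u:=(n/k)(1+xk^{-1/2})$. We have $q_n(s^*,1)\le x$ if and only if at
most $k$ observations exceed $u$ at $s^*$. Among those with $J^{(i)}=m$, the exceedances are
exactly the observations with $Y^{(i)}>2u/3$. Their number is $\frac32k^{1/2}+o_P(k^{1/2})$.

Condition on all $J^{(i)}$ and on the variables that generate the observations with $J^{(i)}=m$.
This fixes $s^*$. The number of remaining exceedances is binomial, with
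$n(1-k^{-1/2}(1+o_P(1)))$ trials and success probability $1/u$. Its mean is
$k-(1+x)k^{1/2}+o_P(k^{1/2})$ and its variance is $k(1+o_P(1))$. It follows that $q_n(s^*,1)$
converges in law to $N(1/2,1)$. On the other hand, $q_n(s_{m,1},1)$ converges to $N(0,1)$. Since
$|s^*-s_{m,1}|\le1/m$, asymptotic equicontinuity fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Taking $f=x1_{\{s,t\}}$ in (R) shows that $r_n(x_1)\le\beta_n(x_1)$. Thus
$r_n(x_1)\log(j_nk)\to0$, and $w_n([t],x)\wto W(t,x)$ by Lemma \ref{le:tep}. Let
$[x_0,x_1]\subset(0,\infty)$ contain the values of all $f\in\cF$. Write $\beta_n:=\beta_n(2x_1)$
and $E_f^n:=E_{f1_{T_n}}$. For a bounded function $\zeta$ on $[0,1]\times[x_0,x_1]$ put
\[
 f^\zeta(t):=f(t)+k^{-1/2}\zeta(t,f(t)),\qquad
 D_n(f,\zeta):=k^{1/2}\big(\ell_n(f^\zeta)-\ell_n(f)\big).
\]
We shall use that, for $0\le f,g\le2x_1$,
\begin{equation}\label{eq:lip}
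 |\ell_n(f)-\ell_n(g)|\le\theta\|f-g\|,\qquad
 \nu_{n/k}(E_f^n\triangle E_g^n)\le\theta\|f-g\|+2\beta_n.
\end{equation}
The second bound holds because
$E_f^n\triangle E_g^n\subset E^n_{\max(f,g)}\setminus E^n_{\min(f,g)}$.

{\em Step 1: the estimated margins.} With probability tending to $1$, for all $i$, $t\in T_n$ and
$x\in[x_0,x_1]$, the inequality $x\hat z_t^{(i)}>1$ is equivalent to $\psi_t(x)z_t^{(i)}>1$, where
for the two choices in \eqref{eq:zhat}
\[
 \psi_t(x)=P_n\Big(t,\frac{\lceil kx\rceil-1}k\Big)\qquad\text{or}\qquad
 \psi_t(x)=\frac nk\Big(1-F_t\big(\hat b_t+\hat a_th_{\hat\gamma_t}(1/x)\big)\Big).
\]
We claim that $H_n(t,x):=k^{1/2}(\psi_{[t]}(x)-x)\wto H(t,x)$. For ranks, this is the convergence
of $p_n$ in the proof of Theorem \ref{th:main}, which used no marginal condition. For fitted tails,
monotone inversion of (M$(k^{-1/2})$) gives
$(n/k)(1-F_t(b_t+a_th_{\gamma_t}(1/x)))=x+o(k^{-1/2})$, uniformly in $t$ and locally uniformly in
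$x$. The claim then follows from (E$_0(k^{-1/2})$) by a Taylor expansion. In both cases
\[
 \hat\ell_n(f)=k^{-1}\#\{i\mid z^{(i)}\in E^n_{f^{H_n}}\}.
\]

{\em Step 2: the empirical process on a net.} By \eqref{eq:entropy}, $\eps\log N(\eps,\cF)\to0$ as
$\eps\to0$. Hence there are numbers $\eta_n=o(k^{-1/2})$ with $\eta_n\ge\beta_n$ such that a
maximal $\eta_n$-separated set $\cF_n\subset\cF$ satisfies $\log|\cF_n|=o(k^{1/2})$. Let
$\tilde f\in\cF_n$ be a point nearest to $f$.

By \eqref{eq:lip}, $E(W_n(E_f^n)-W_n(E_g^n))^2\le(\theta+2)\|f-g\|$ on $\cF_n$. Dudley's bound for
the modulus of continuity, \eqref{eq:entropy} and \eqref{eq:up1} give
\[
 \lim_{\delta\downarrow0}\limsup_n
 E\max_{f,g\in\cF_n,\ \|f-g\|\le\delta}|w_n(E_f^n)-w_n(E_g^n)|=0.
\]
The maps $z\mapsto\max_{T_n}\tilde fz$ converge continuously to $\|fz\|$, and
$\nu\{\|fz\|=1\}=0$. So the finite-dimensional distributions converge as in Lemma \ref{le:tep}.
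Therefore $w_n(E^n_{\tilde f})\wto W(E_f)$ on $\cF$, with a continuous limit. The convergence holds
jointly with that of $w_n([t],x)$, and hence with that of $H_n$.

For fixed continuous $\zeta$, the variables $W_n(E^n_{f^\zeta})-W_n(E_f^n)$ have variance
$O(k^{-1/2})$ by \eqref{eq:lip}. Since $\log|\cF_n|=o(k^{1/2})$, their expected maximal modulus
over $\cF_n$ tends to $0$. By \eqref{eq:up1},
\begin{equation}\label{eq:pert}
 \max_{f\in\cF_n}|w_n(E^n_{f^\zeta})-w_n(E_f^n)|=o_P(1).
\end{equation}

{\em Step 3: inserting $H_n$.} Fix $\eps>0$. As $H_n$ has a continuous weak limit, there is a
finite set of continuous functions such that, for large $n$ and with probability at least
$1-\eps$, $\|H_n-\zeta\|\le\eps$ for some $\zeta$ in this set. On this event, and for large $n$,
\[
 \tilde f^{\,\zeta-2\eps}\le f^{H_n}\le\tilde f^{\,\zeta+2\eps}\qquad\text{for all }f\in\cF,
\]
because $\|f-\tilde f\|=o(k^{-1/2})$ and $\zeta$ is uniformly continuous. The sets $E_f^n$
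increase with $f$. By (R) and \eqref{eq:pert}, $k^{1/2}\hat\ell_n(f)$ therefore lies between the
two values
\[
 k^{1/2}\ell_n(\tilde f^{\,\zeta\pm2\eps})+w_n(E^n_{\tilde f})+o_P(1).
\]
By \eqref{eq:lip}, the first term differs from $k^{1/2}\ell_n(f^{H_n})$ by at most $4\theta\eps$.
As $\eps$ is arbitrary,
\begin{equation}\label{eq:expansion}
 \sup_{f\in\cF}\big|k^{1/2}(\hat\ell_n(f)-\ell_n(f))-w_n(E^n_{\tilde f})-D_n(f,H_n)\big|=o_P(1).
\end{equation}
Regularity has not been used so far.

{\em Step 4: differentiation.} Let $f_n\to f$ in $\cF$ and $\zeta_n\to\zeta$ uniformly, with $f$
regular and $\zeta$ continuous. The variable
\[
 k^{1/2}\Big(\max_{T_n}f_n^{\zeta_n}\Theta-\max_{T_n}f_n\Theta\Big)
\]
lies between the values of $\zeta_n(t,f_n(t))\Theta_t$ at a maximizer of $f_n\Theta$ and at a
maximizer of $f_n^{\zeta_n}\Theta$ over $T_n$. Both maximizers tend to $\tau_f$ almost surely,
because $\tau_f$ is unique and $\delta_n\to0$. The variable is bounded by $\|\zeta_n\|\|\Theta\|$,
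so dominated convergence gives
\begin{equation}\label{eq:deriv}
 D_n(f_n,\zeta_n)\to D(f,\zeta):=E\big[\zeta(\tau_f,f(\tau_f))\Theta_{\tau_f}\big].
\end{equation}
In the same way, $D(\cdot,\zeta)$ is continuous on the set of regular functions. In case (i),
compactness of $\cF$ shows that $D_n(\cdot,\zeta_n)\to D(\cdot,\zeta)$ uniformly. The extended
continuous mapping theorem and \eqref{eq:expansion} now yield
$k^{1/2}(\hat\ell_n-\ell_n)\wto\mathbb G$. The limit is centered Gaussian because $D$ is linear in
$\zeta$.

Condition \eqref{eq:gridbias} clearly allows us to replace $\ell_n$ by $\ell$. Conversely, suppose
that both centerings give the limit $\mathbb G$. Evaluating along convergent subsequences
$f_n\to f$, as in the proof of Theorem \ref{th:inter}, shows that
$k^{1/2}(\ell(f_n)-\ell_n(f_n))\to0$. This is \eqref{eq:gridbias}.

{\em Step 5: part (ii).} Fix a path of $\Theta$. If $u<u'$, every maximizer of
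$\log(f(t)\Theta_t)+ut$ is less than or equal to every maximizer of $\log(f(t)\Theta_t)+u't$.
Hence the maximizer is unique for all but countably many $u$. By Fubini's theorem, $f_u$ is regular
for almost all $u$.

The class $\{f_u\mid f\in\cF,\ u\in[0,c]\}$ is compact and satisfies \eqref{eq:entropy}, so
\eqref{eq:expansion} holds on it. Since $|D_n(\cdot,\zeta)|\le\theta\|\zeta\|$, relation
\eqref{eq:deriv} and dominated convergence give
$\int_0^cD_n((f_n)_u,\zeta_n)\,du\to\int_0^cD(f_u,\zeta)\,du$ whenever $f_n\to f$ and
$\zeta_n\to\zeta$ with $\zeta$ continuous. Likewise, the limit is continuous in $f$. The proof is
completed as in Step 4.
\end{proof}

\bigskip
\noindent{\large\bf References}
\smallskip
\parskip0.8ex

\refitem Asmussen, S., Glynn, P., and Pitman, J. (1995). Discretization error in simulation of
one-dimensional reflecting Brownian motion. {\em Ann.\ Appl.\ Probab.} {\bf 5}, 875--896.

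\refitem B\"ucher, A., Choi, Y., Effertz, K., and Volgushev, S. (2026). Empirical tail dependence
functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

\refitem Chen, L., and Zhou, C. (2026). High-dimensional inference for extreme value indices.
arXiv:2407.20491, version of February 2026.

\refitem Drees, H., de Haan, L., and Turkman, F. (2018). Extreme value estimation for discretely
sampled continuous processes. {\em Extremes} {\bf 21}, 533--550. Numbering as in arXiv:1709.07031.

\refitem Einmahl, J.H.J., Krajina, A., and Segers, J. (2012). An M-estimator for tail dependence
in arbitrary dimensions. {\em Ann.\ Statist.} {\bf 40}, 1764--1793.

\refitem Einmahl, J.H.J., and Lin, T. (2006). Asymptotic normality of extreme value estimators on
$C[0,1]$. {\em Ann.\ Statist.} {\bf 34}, 469--492.

\refitem Einmahl, J.H.J., and Segers, J. (2021). Empirical tail copulas for functional data.
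{\em Ann.\ Statist.} {\bf 49}, 2672--2696.

\refitem Gin\'e, E., and Zinn, J. (1984). Some limit theorems for empirical processes.
{\em Ann.\ Probab.} {\bf 12}, 929--989.

\refitem de Haan, L., and Ferreira, A. (2006). {\em Extreme Value Theory.} Springer.

\refitem de Haan, L., and Lin, T. (2003). Weak consistency of extreme value estimators in
$C[0,1]$. {\em Ann.\ Statist.} {\bf 31}, 1996--2012.

\refitem Huang, X. (1992). {\em Statistics of Bivariate Extreme Values.} PhD thesis, Erasmus
University Rotterdam.

\refitem Kuelbs, J., Kurtz, T., and Zinn, J. (2013). A CLT for empirical processes involving
time-dependent data. {\em Ann.\ Probab.} {\bf 41}, 785--816.

\refitem Ledoux, M., and Talagrand, M. (1991). {\em Probability in Banach Spaces.} Springer.

\refitem Marcus, M.B., and Shepp, L.A. (1972). Sample behavior of Gaussian processes.
{\em Proc.\ Sixth Berkeley Symp.\ Math.\ Statist.\ Probab.} {\bf 2}, 423--441.

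\refitem Pickands, J. (1975). Statistical inference using extreme order statistics.
{\em Ann.\ Statist.} {\bf 3}, 119--131.

\refitem Talagrand, M. (1988). Donsker classes of sets. {\em Probab.\ Theory Related Fields}
{\bf 78}, 169--191.

\refitem Talagrand, M. (2014). {\em Upper and Lower Bounds for Stochastic Processes.} Springer.

\refitem van der Vaart, A.W., and Wellner, J.A. (1996). {\em Weak Convergence and Empirical
Processes.} Springer.

\refitem Vervaat, W. (1972). Functional central limit theorems for processes with positive drift
and their inverses. {\em Z.\ Wahrsch.\ Verw.\ Gebiete} {\bf 23}, 245--253.

\end{document}
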